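\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

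\begin{document}

\title{Fast decay in the resistive induction equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a time-periodic, Lipschitz, divergence-free velocity field in the three-dimensional ball under which every magnetic field decays exponentially, at a rate independent of the resistivity $\eps$. This holds both for a perfectly conducting wall and for an insulating exterior. With a conducting wall, the resulting dissipation time $O(|\log\eps|)$ is optimal among Lipschitz flows, and the field is mixed exponentially fast uniformly in $\eps\geq0$, even though at $\eps=0$ the energy of a generic field grows exponentially. The flow preserves concentric spheres, and on each of them its time-one map is conjugate to a hyperbolic linear map. The proof passes to a Coulomb potential on these spheres and estimates it with an anisotropic Fourier weight that almost commutes with the diffusion.
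\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}

Let $\Omega$ be the unit ball of $\R^3$, and consider in it the resistive induction equation
\begin{equation}\label{eq:induction}
\partial_tB=\curl(u\times B)+\eps\Delta B,\quad \Div B=0,\quad B(0,\cdot)=B_0.
\end{equation}
The velocity $u$ is given. It is divergence-free, tangent to $\partial\Omega$, and bounded in $W^{1,\infty}(\Omega)$ uniformly in time. The parameter $\eps>0$ is the resistivity. We allow either of the two classical boundary conditions.
\begin{itemize}
\item[(C)] \emph{Perfectly conducting wall:} $B\cdot n=0$ and $n\times\curl B=0$ on $\partial\Omega$. We put $D=\Omega$, $R=1$, and $V=\{B\in H^1(\Omega):\Div B=0,\ B\cdot n=0\text{ on }\partial\Omega\}$.
\item[(I)] \emph{Insulating exterior:} $B$ continues to a curl-free field outside $\Omega$. We put $D=\R^3$, $R=\infty$, and $V=\{B\in H^1(\R^3):\Div B=0,\ \curl B=0\text{ for }|x|>1\}$.
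\end{itemize}
Let $H$ be the closure of $V$ in $L^2(D)$. For $B_0\in H$, by the solution to \eqref{eq:induction} we mean the unique $B\in C([0,\infty);H)\cap L^2_{\rm loc}([0,\infty);V)$ starting from $B_0$ such that
\begin{equation}\label{eq:weak}
\frac{\dd}{\dd t}\int_DB\cdot\psi\dd x+\eps\int_\Omega\curl B\cdot\curl\psi\dd x=\int_\Omega(u\times B)\cdot\curl\psi\dd x\quad\text{for all }\psi\in V.
\end{equation}
The long-time behaviour is measured by the exponent
\[
\gamma_\eps=\limsup_{t\to\infty}\frac1t\log\sup_{\|B_0\|_{L^2}=1}\|B(t,\cdot)\|_{L^2}.
\]
For a fluid at rest $\gamma_\eps=-c\eps$, so a good conductor keeps its field for a very long time.

The fast dynamo problem asks whether stirring can keep $\gamma_\eps$ above a positive constant as $\eps\to0$, see \cite{AK}. It was recently solved on the three-torus by Coti Zelati, Sorella and Villringer, first with a Lipschitz time-periodic flow \cite{CSV1} and then with a smooth steady one \cite{CSV2}. This paper concerns the opposite problem. Mean-field electrodynamics rests on the hypothesis of \emph{turbulent diffusion}, according to which stirring can also destroy a magnetic field at a rate set by the flow, however small the resistivity is \cite{Moffatt,Parker}. We ask whether some flow does this to all fields.

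\begin{definition}
A velocity field $u$, independent of $\eps$, is a \emph{fast antidynamo} if $\limsup_{\eps\to0}\gamma_\eps<0$.
\end{definition}

For a passive scalar the corresponding phenomenon is known as enhanced dissipation, and it has been studied extensively since \cite{CKRZ}. Decay at a rate independent of the diffusivity holds for stochastic Navier--Stokes flows \cite{BBPS} and for random flows on the sphere \cite{DZN}. The optimal dissipation time is attained by the periodic shears of Elgindi, Liss and Mattingly \cite{ELM}. Such results carry over to two-dimensional magnetic fields, whose stream function is a passive scalar.

In three dimensions the situation is different. The stretching that generates small scales also injects energy, and it may produce a dynamo. The same term is the obstacle to including stretching in the dissipation-enhancing noise of Flandoli and Luo \cite{FL}. The antidynamo theorems for planar flows \cite{Zeldovich} and for flows tangent to spheres \cite{Elsasser,BG,Backus} exclude growth, but the decay rate they provide is proportional to $\eps$. Butori and Luongo \cite{BL} derive an eddy resistivity along a sequence of random velocities, with $\eps$ fixed. At $\eps=0$, Freedman \cite{Freedman} relaxed the energy of the rotation field of the ball, and Navarro-Fern\'andez \cite{NF} found a periodic flow on the torus and a particular field that decays exponentially. Conservation of helicity prevents ideal decay for general data. We know of no earlier three-dimensional flow for which it has been proved that $\gamma_\eps/\eps\to-\infty$.

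\subsection{The stirring field and main results}

Write $x=r\omega$, with $r=|x|$ and $\omega\in\Sph^2$. Our velocity is
\begin{equation}\label{eq:velocity}
u(t,r\omega)=r\,v(t,\omega),
\end{equation}
where $v$ is the one-periodic, Lipschitz, divergence-free field on $\Sph^2$ built in Proposition~\ref{prop:flow}. Then $u$ is one-periodic, Lipschitz, divergence-free and tangent to all spheres centred at the origin. Up to a bi-Lipschitz identification of $\Sph^2$ with $\T^2/\{\pm1\}$, the time-one map of $v$ is the product of two linear shears,
\begin{equation}\label{eq:A}
A=\begin{pmatrix}1&2\\0&1\end{pmatrix}\begin{pmatrix}1&0\\2&1\end{pmatrix}=\begin{pmatrix}5&2\\2&1\end{pmatrix}.
\end{equation}

\begin{theorem}\label{thm:decay}
Let $u$ be given by \eqref{eq:velocity}. There are constants $C,\mu>0$ such that, for either boundary condition, every $0<\eps\leq1$ and every $B_0\in H$, the solution to \eqref{eq:induction} satisfies
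\[
\|B(t,\cdot)\|_{L^2}\leq C\eps^{-2}\e^{-\mu t}\|B_0\|_{L^2}\quad\text{for all }t\geq0.
\]
Hence $\gamma_\eps\leq-\mu$ for all $0<\eps\leq1$, and $u$ is a fast antidynamo.
\end{theorem}

\begin{remark}
The theorem shows that every field, however its lines are linked, loses half of its norm within a time $O(|\log\eps|)$. In case (C) no Lipschitz flow can do better, see Appendix~\ref{s:lower}. By rescaling time, the velocity $\alpha u(\alpha t,x)$ gives the bound $C(\alpha/\eps)^2\e^{-\mu\alpha t}$ whenever $\alpha\geq\eps$. At fixed resistivity, any prescribed decay rate is therefore reached by stirring fast enough.
\end{remark}

The large scales of the field do not have to wait for a time $|\log\eps|$. They disappear on the time scale of the flow, as the hypothesis of turbulent diffusion predicts. In the next statement, the solution for $\eps=0$ is the push-forward of $B_0$ by the flow of $u$.

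\begin{theorem}\label{thm:mixing}
Let $u$ be given by \eqref{eq:velocity} and assume {\rm(C)}. There are constants $C,\mu>0$ such that, for every $0\leq\eps\leq1$, $B_0\in V\cap H^2(\Omega)$ and $\psi\in H^2(\Omega;\R^3)$,
\[
\left|\int_\Omega B(t,x)\cdot\psi(x)\dd x\right|\leq C\e^{-\mu t}\|B_0\|_{H^2}\|\psi\|_{H^2}\quad\text{for all }t\geq0.
\]
\end{theorem}

\begin{remark}
At $\eps=0$, the norm $\|B(t,\cdot)\|_{L^2}$ grows like $(3+2\sqrt2)^t$ for all data outside a proper closed subspace, see Section~\ref{s:ideal}. Thus the prefactor in Theorem~\ref{thm:decay} has to diverge as $\eps\to0$. We make no attempt to optimise its exponent, or the value of $\mu$.
\end{remark}

From the work of Navarro-Fern\'andez \cite{NF} on the ideal equation we take the idea, which builds on \cite{ELM}, that a Lipschitz periodic flow can have a piecewise-affine and uniformly hyperbolic time-one map. That work also tests the field against covectors through its Coulomb potential, since this pairing can evolve at a different exponential rate from the length of the field. In \cite{NF} these ideas show that every ideal solution grows. Here a Coulomb potential appears sphere by sphere, in the poloidal--toroidal decomposition, and the exponential stretching drops out of the resulting equations. Their triangular form is the one behind the toroidal velocity theorem \cite{Elsasser,BG,Backus}.

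It then remains to handle the diffusion, which does not respect the affine structure and is driven by a velocity that is not $C^1$. We use a Fourier weight of the kind introduced for hyperbolic maps in \cite{BaladiGouezel,FRS}. For smooth Anosov flows, the stability of this approach under diffusion is proved in \cite{DZ}. Our substitute is elementary: a small power of the weight almost commutes with the coefficients of the Laplacian, by an interpolation argument in the spirit of \v{S}ne\u{\i}berg \cite{Sneiberg}. The action of a toral automorphism on $\T^2/\{\pm1\}$ is classical, see for instance \cite{Katok}.

The geometry of the ball is used in an essential way. For a planar flow on $\T^3$ and a horizontal field, the horizontal average of the field solves the heat equation in $x_3$, and so it decays slowly. A sphere carries no harmonic vector fields, and these slow modes are absent. We do not know whether there is a fast antidynamo for mean-free fields on $\T^3$, or a smooth one in the ball.

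\emph{Outline:} The flow on the sphere is built in Section~\ref{s:flow}, and the weight in Section~\ref{s:weight}. Section~\ref{s:scalars} reduces \eqref{eq:induction} to two scalar equations. Theorems~\ref{thm:decay} and~\ref{thm:mixing} are proved in Sections~\ref{s:decay} and~\ref{s:mixing}. Appendix~\ref{s:lower} contains the lower bound on the dissipation time.

\emph{Notation:} We write $\nabla_S$, $\Div_S$ and $\Delta_S$ for the operators of the unit sphere, and $\Lambda=-\Delta_S$, acting on mean-free functions. The $L^2$ product on $\Sph^2$ or $\T^2$ is $(\cdot,\cdot)$. For functions that also depend on $r$ we put
\[
\langle f,h\rangle=\int_0^1(f,h)\dd r,\quad \|f\|_{L^2H^s}^2=\int_0^1(\Lambda^sf,f)\dd r.
\]
A norm without subscript is an $L^2$ norm, and for functions of $r$ and an angular variable it is $\langle f,f\rangle^{1/2}$. For $\xi\in\R$ we set $\langle\xi\rangle=(1+\xi^2)^{1/2}$. Constants hidden in $\lesssim$ and $\asymp$ never depend on $\eps$, on time, or on the data.

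\section{A hyperbolic flow on the sphere}\label{s:flow}

Let $\T^2=\R^2/(2\pi\Z)^2$, with Lebesgue measure normalised to have mass $4\pi$. The matrix $A$ in \eqref{eq:A} is symmetric, with eigenvalues $\lambda=3+2\sqrt2$ and $\lambda^{-1}$. Let $e_u,e_s$ be corresponding unit eigenvectors. The involution $y\mapsto-y$ of $\T^2$ has the fixed set $\Sigma=\{0,\pi\}^2$, and $A$ fixes each point of $\Sigma$ because $A\equiv I$ modulo $2$. We write $d(y)=\dist(y,\Sigma)$.

\begin{proposition}\label{prop:flow}
There are a map $\Pi:\T^2\to\Sph^2$ and a one-periodic divergence-free field $v\in L^\infty(\R;W^{1,\infty}(\Sph^2))$, with flow $\phi_t$, such that:
\begin{enumerate}
\item $\Pi$ is measure preserving and induces a bi-Lipschitz homeomorphism $\T^2/\{\pm1\}\to\Sph^2$;
\item $\phi_1\circ\Pi=\Pi\circ A$;
\item for $\tau\in[0,1]$ the map $F_\tau=\phi_\tau\circ\Pi$ is smooth away from $\Sigma$, and $a_\tau=(DF_\tau^\top DF_\tau)^{-1}$ satisfies
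\begin{equation}\label{eq:a}
|a_\tau|+|a_\tau^{-1}|\lesssim1,\quad|\nabla a_\tau|\lesssim d^{-1}.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
The quotient $\T^2/\{\pm1\}$ is a topological sphere. Away from $\Sigma$ it inherits a smooth structure, an orientation and an area form. Near $y_0\in\Sigma$ we use complex notation and take the chart
\begin{equation}\label{eq:chart}
y_0+\rho\e^{i\theta}\mapsto2^{-1/2}\rho\e^{2i\theta}.
\end{equation}
This map identifies exactly the pairs $y_0\pm y$, is homogeneous of degree one, and away from $y_0$ it is smooth with Jacobian one. The quotient thus becomes a smooth sphere with a smooth area form. By Moser's theorem \cite{Moser} it admits a diffeomorphism onto $\Sph^2$ with constant Jacobian. Let $\Pi$ be the quotient map followed by this diffeomorphism. By homogeneity, the singular values of $D\Pi$ are bounded above and below, and $|D^2\Pi|\lesssim d^{-1}$. Since $\Sigma$ is finite and both metrics are length metrics, (1) follows.

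The matrix $\log A$ is trace-free, so $(\log A)y=\nabla^\perp h(y)$ for a quadratic form $h$. Let $\varrho$ be a smooth cut-off with small support, equal to one near zero, and let $Y_t$ be the flow on $\T^2$ of
\[
w(y)=\nabla^\perp\sum_{y_0\in\Sigma}\varrho(|y-y_0|)\,h(y-y_0).
\]
The field $w$ is smooth, odd and divergence-free, and it vanishes on $\Sigma$. It descends to a divergence-free field $v_2=\Pi_*w$ on $\Sph^2$, which is smooth away from $\Pi(\Sigma)$. In the chart \eqref{eq:chart}, $v_2$ is homogeneous of degree one near the origin. Hence $v_2$ is Lipschitz, and its flow is the one induced by $Y_t$.

By construction $Y_1=A$ near $\Sigma$. Therefore $\Xi=Y_1^{-1}\circ A$ is the identity near $\Sigma$. As it commutes with $y\mapsto-y$, it descends to a \emph{smooth} diffeomorphism of $\Sph^2$ that preserves area and orientation. By Smale's theorem \cite{Smale} this diffeomorphism is smoothly isotopic to the identity, and by Moser's argument the isotopy can be made area preserving. Call it $\Xi_t$, $t\in[0,1]$, and let $v_1(t,\cdot)$ be its velocity. We set $v(t,\cdot)=2v_1(2t,\cdot)$ on $[0,1/2)$ and $v(t,\cdot)=2v_2$ on $[1/2,1)$, and extend periodically. Then
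\[
F_\tau=\Xi_{2\tau}\circ\Pi\quad\text{for }\tau\leq1/2,\qquad F_\tau=\Pi\circ Y_{2\tau-1}\circ\Xi\quad\text{for }\tau\geq1/2.
\]
Taking $\tau=1$ gives (2). In both formulas $\Pi$ is composed with a compact family of smooth diffeomorphisms, and those acting on the right fix $\Sigma$. So $F_\tau$ obeys the same bounds as $\Pi$, which proves (3).
\end{proof}

\subsection{Lagrangian coordinates}

For $\tau\in[0,1]$, the map $f\mapsto f\circ F_\tau$ is an isometry from the mean-free functions in $L^2(\Sph^2)$ onto the even mean-free functions in $L^2(\T^2)$. It is also an isomorphism of the corresponding $H^1$ spaces, uniformly in $\tau$. By duality and interpolation, it preserves the $H^s$ norms up to uniform constants for $|s|\leq1$. The Dirichlet form of the sphere becomes
\[
(\nabla_Sf,\nabla_Sh)=\cE_\tau(f\circ F_\tau,h\circ F_\tau),\quad\text{where }\ \cE_\tau(f,h)=\int_{\T^2}a_\tau\nabla f\cdot\nabla h\dd y.
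\]
We abbreviate $\cE_\tau(f)=\cE_\tau(f,f)$. The first non-zero eigenvalue of $-\Delta_S$ is $2$, so
\begin{equation}\label{eq:poincare}
\cE_\tau(f)\geq2\|f\|^2\quad\text{for all even mean-free }f\in H^1(\T^2).
\end{equation}

\section{An anisotropic weight}\label{s:weight}

Transport by $A$ sends the frequency $k$ to $A^{-1}k$, which shrinks $k\cdot e_u$ and expands $k\cdot e_s$. This suggests the symbol
\[
w_\tau(k)=\frac{\langle\lambda^{-\tau}k\cdot e_u\rangle}{\langle\lambda^{\tau}k\cdot e_s\rangle},\quad k\in\Z^2,\quad\tau\in[0,1].
\]
We use the same letter for the associated Fourier multiplier on $\T^2$. It preserves real, even and mean-free functions. The goal of this section is to show that a small power of $w_\tau$ gains an exponential factor from the transport and loses nothing from the diffusion.

The first step is a multiplier estimate in a single direction. For a unit vector $e$, let $J_e$ be the Fourier multiplier with symbol $\langle k\cdot e\rangle$.

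\begin{lemma}\label{lem:multiplier}
Let $b$ be $C^1$ on $\T^2\setminus\Sigma$, with $|b|\leq1$ and $|\nabla b|\leq d^{-1}$. Then $\|J_e^{1/4}(bf)\|\lesssim\|J_e^{1/4}f\|$.
\end{lemma}

\begin{proof}
Plancherel's theorem gives
\[
\|J_e^{1/4}f\|^2\asymp\|f\|^2+\int_{-1}^1\|f(\cdot+se)-f\|^2\frac{\dd s}{|s|^{3/2}}.
\]
We split the increment of $bf$ as $b(y+se)\bigl(f(y+se)-f(y)\bigr)+\bigl(b(y+se)-b(y)\bigr)f(y)$. By assumption $|b(y+se)-b(y)|\lesssim\min\{1,|s|/d(y)\}$, and integrating in $s$ we find
\[
\|J_e^{1/4}(bf)\|^2\lesssim\|J_e^{1/4}f\|^2+\int_{\T^2}|f|^2d^{-1/2}\dd y.
\]
The same splitting shows that multiplication by a smooth cut-off is bounded for the norm $\|J_e^{1/4}\cdot\|$. To estimate the last integral we may therefore assume that $f$ is supported in a small disc centred at $y_0\in\Sigma$, and view it as a function on $\R^2$. There $d(y)\geq|e\cdot(y-y_0)|$. On each line parallel to $e$ we apply the fractional Hardy inequality \cite{Herbst},
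\[
\int_\R\frac{|f(s)|^2}{|s|^{1/2}}\dd s\lesssim\iint_{\R^2}\frac{|f(s)-f(s')|^2}{|s-s'|^{3/2}}\dd s\dd s'.
\]
The region $|s-s'|>1$ contributes at most a multiple of the squared $L^2$ norm. Integrating over the lines concludes the proof.
\end{proof}

\begin{lemma}\label{lem:commutator}
Let $b$ be an entry of $a_\tau$. For $0\leq\sigma\leq1/8$, the operator $w_\tau^\sigma\,b\,w_\tau^{-\sigma}-b$ has norm $O(\sigma)$ on $L^2(\T^2)$, uniformly in $\tau$.
\end{lemma}

\begin{proof}
Write $w_\tau=J_uJ_s^{-1}$, where $J_u$ and $J_s$ are the numerator and the denominator of the symbol. They are comparable to $J_{e_u}$ and $J_{e_s}$. By \eqref{eq:a}, Lemma~\ref{lem:multiplier} and duality, the operators $J_u^{1/4}bJ_u^{-1/4}$ and $J_s^{-1/4}bJ_s^{1/4}$ are uniformly bounded. Imaginary powers of $J_u$ and $J_s$ are unitary. We test the family
\[
\zeta\mapsto J_u^{\zeta/4}J_s^{-(1-\zeta)/4}\,b\,J_s^{(1-\zeta)/4}J_u^{-\zeta/4},\quad0\leq\operatorname{Re}\zeta\leq1,
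\]
against trigonometric polynomials and apply the three lines theorem at $\zeta=1/2$. This shows that $w_\tau^{1/8}bw_\tau^{-1/8}$ is uniformly bounded, and so is its adjoint $w_\tau^{-1/8}bw_\tau^{1/8}$.

Now fix trigonometric polynomials $f,h$ of norm one. The function $\Theta(\zeta)=(w_\tau^\zeta bw_\tau^{-\zeta}f,h)$ is a finite sum of exponentials in $\zeta$. By the three lines theorem again, $|\Theta|\leq C$ on the strip $|\operatorname{Re}\zeta|\leq1/8$, with $C$ independent of $f,h,\tau$. The Schwarz lemma on the disc of radius $1/8$ gives $|\Theta(\sigma)-\Theta(0)|\leq16C\sigma$.
\end{proof}

\begin{proposition}\label{prop:weight}
There are $\sigma\in(0,1/8]$ and $\mu>0$ such that $W_\tau=w_\tau^\sigma$ has the following properties.
\begin{enumerate}
\item For mean-free trigonometric polynomials $f$,
\[
\bigl((\partial_\tau W_\tau)f,W_\tau f\bigr)\leq-2\mu\|W_\tau f\|^2.
\]
\item For trigonometric polynomials $f,h$,
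\[
\bigl|\cE_\tau(f,W_\tau^2h)-\cE_\tau(W_\tau f,W_\tau h)\bigr|\leq\tfrac14\,\cE_\tau(W_\tau f)^{1/2}\,\cE_\tau(W_\tau h)^{1/2}.
\]
\item For mean-free $f$ on $\Sph^2$ and $t=n+\tau$, with $n\in\Z$ and $\tau\in[0,1]$, the norm $\|f\|_t=\|W_\tau(f\circ F_\tau)\|$ is well defined, and
\[
\|f\|_{H^{-1/2}}\lesssim\|f\|_t\lesssim\|f\|_{H^{1/2}}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Since $W_\tau$ is self-adjoint and commutes with derivatives, the difference in (2) equals
\[
\sum_{i,j}\bigl((W_\tau a_\tau^{ij}W_\tau^{-1}-a_\tau^{ij})\,\partial_jW_\tau f,\ \partial_iW_\tau h\bigr).
\]
By Lemma~\ref{lem:commutator} and the ellipticity in \eqref{eq:a}, (2) holds once $\sigma$ is small enough. We fix such a $\sigma$.

Let $k\neq0$, $\xi_u=\lambda^{-\tau}k\cdot e_u$ and $\xi_s=\lambda^\tau k\cdot e_s$. Then $\xi_u^2+\xi_s^2\geq\lambda^{-2}$, and so
\[
\partial_\tau\log w_\tau(k)=-\log\lambda\left(\frac{\xi_u^2}{1+\xi_u^2}+\frac{\xi_s^2}{1+\xi_s^2}\right)\leq-\frac{\log\lambda}{1+\lambda^2}.
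\]
This is (1), with $2\mu=\sigma\log\lambda/(1+\lambda^2)$.

In (3) we have to check that $\tau=0$ and $\tau=1$ give the same norm. We have $f\circ F_1=(f\circ F_0)\circ A$ and $w_1(Ak)=w_0(k)$. Hence $W_1(f\circ F_1)=(W_0(f\circ F_0))\circ A$, and $A$ preserves measure. The two inequalities follow from $(1+|k|)^{-1}\lesssim w_\tau(k)\lesssim1+|k|$.
\end{proof}

For functions of $(r,\omega)$ we write $\tn{f}_t^2=\int_0^1\|f(r,\cdot)\|_t^2\dd r$. In particular,
\begin{equation}\label{eq:sandwich}
\|f\|_{L^2H^{-1}}\lesssim\tn{f}_t\lesssim\|f\|_{L^2H^1}.
\end{equation}

\section{The poloidal and toroidal equations}\label{s:scalars}

In this section we rewrite \eqref{eq:induction} in terms of two scalars. The computations rely on the identities
\begin{equation}\label{eq:curls}
\curl(f\omega)=\frac{\nabla_Sf\times\omega}{r},\qquad
\curl\curl(f\omega)=\frac{\Lambda f}{r^2}\,\omega+\frac{\nabla_S\partial_rf}{r}=\nabla\partial_rf+\Bigl(\frac{\Lambda f}{r^2}-\partial_r^2f\Bigr)\omega.
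\end{equation}

Let $B\in V$ and put $p=r^2B\cdot\omega$. It is mean-free on each sphere because $\Div B=0$. Set $\chi=\Lambda^{-1}p$. There are no harmonic fields on $\Sph^2$, so the tangential part of $rB$ is the sum of a gradient and a rotated gradient. The constraint $\Div B=0$ identifies the first as $\nabla_S\partial_r\chi$. Hence there is a unique $q$, mean-free on each sphere, such that
\begin{equation}\label{eq:B}
B=\frac{p}{r^2}\,\omega+\frac{\nabla_S\partial_r\chi}{r}+\frac{\nabla_Sq\times\omega}{r}=\curl\bigl(q\omega+\curl(\chi\omega)\bigr).
\end{equation}
The tangential part of the vector potential in \eqref{eq:B} is the Coulomb potential of the flux density $p$ on each sphere. By \eqref{eq:curls},
\begin{equation}\label{eq:J}
\curl B=\frac{\Lambda q}{r^2}\,\omega+\frac{\nabla_S\partial_rq}{r}+\frac{\nabla_Sj\times\omega}{r},\quad j=\frac{\Lambda\chi}{r^2}-\partial_r^2\chi.
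\end{equation}
In both formulas the three terms are orthogonal in $L^2$ of each sphere. In case (I), $q=j=0$ for $r>1$.

For $\rho\in\{1,\infty\}$ and functions that are mean-free on each sphere, let
\[
\fd_\rho(f,h)=\int_0^\rho\Bigl[(\partial_rf,\partial_rh)+r^{-2}(\nabla_Sf,\nabla_Sh)\Bigr]\dd r.
\]
Let $\cP$ be the completion, for $\fd_R$, of the smooth mean-free functions with compact support in $(0,R)\times\Sph^2$. Let $\cQ$ be the completion, for $\fd_1$, of the smooth mean-free functions on $[0,1]\times\Sph^2$ that vanish near $r=0$ and, in case (I), also near $r=1$. The form $\fd_\rho(f,f)$ controls the $L^2$ norm of $f/r$, so cutting off near $r=0$ or $r=\infty$ causes no loss. Thus $\cP$ and $\cQ$ consist of all functions of finite energy, subject to a Dirichlet condition at $r=1$ for $\cP$ in case (C) and for $\cQ$ in case (I).

\begin{lemma}\label{lem:spaces}
The map $B\mapsto(p,q)$ is bounded from $V$ to $\cP\times\cQ$. Moreover,
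\begin{gather}
\|p\|_{L^2H^1}+\|q\|_{L^2H^1}\lesssim\|B\|_{H^1},\label{eq:upper}\\
\|B\|^2\leq\|p\|_{L^2H^{-1}}\|\curl B\|+\|q\|_{L^2H^{-1}}^{2/3}\|\curl B\|^{4/3}.\label{eq:interp}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:J},
\begin{equation}\label{eq:Jnorm}
\|\curl B\|^2=\|r^{-1}\Lambda q\|^2+\|\nabla_S\partial_rq\|^2+\|\nabla_Sj\|^2.
\end{equation}
This bounds $\fd_1(q,q)$. In case (I) we have $q(1)=0$, since $q$ is $H^1$ in $r$ and vanishes for $r>1$. On bounded ranges of $r$, the energy of $p=r^2B\cdot\omega$ is bounded by $\|B\|_{H^1}^2$, and \eqref{eq:upper} follows. In case (C) we have $p(1)=0$. In case (I), $\partial_r^2p=r^{-2}\Lambda p$ for $r>1$, so the spherical harmonic component of $p$ of degree $\ell\geq1$ is a combination of $r^{\ell+1}$ and $r^{-\ell}$. The first is excluded by $B\in L^2$, and the energy of $p$ on $r>2$ is then bounded by a multiple of $\|B\|^2$. Thus $p\in\cP$.

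Since $\Lambda j=r^{-2}\Lambda p-\partial_r^2p$ on $(0,R)$, we have
\begin{equation}\label{eq:jp}
\fd_R(p,\zeta)=\langle\nabla_Sj,\nabla_S\zeta\rangle\quad\text{for all }\zeta\in\cP.
\end{equation}
From \eqref{eq:B}, and \eqref{eq:jp} with $\zeta=\chi$,
\[
\|B\|^2=\fd_R(p,\chi)+\|\nabla_Sq\|^2=\langle j,p\rangle+\|q\|_{L^2H^1}^2.
\]
Now \eqref{eq:interp} follows from \eqref{eq:Jnorm} and $\|q\|_{L^2H^1}\leq\|q\|_{L^2H^{-1}}^{1/3}\|\Lambda q\|^{2/3}$.
\end{proof}

Write $v^\perp=\omega\times v$. For mean-free $f$ on $\Sph^2$, let $M_tf$ be the mean-free part of
\[
v^\perp(t)\cdot\nabla_S\Lambda^{-1}f-\Lambda^{-1}\Div_S\bigl(fv^\perp(t)\bigr).
\]
As $v$ is Lipschitz, $M_t$ is bounded from $H^{-1}$ to $L^2$ and from $L^2$ to $H^1$. By interpolation it maps $H^{-1/2}$ to $H^{1/2}$. Proposition~\ref{prop:weight}(3) then gives a constant $C_M>0$ with
\begin{equation}\label{eq:M}
\|M_tf\|_t\leq C_M\|f\|_t.
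\end{equation}

\begin{proposition}\label{prop:system}
Let $B$ solve \eqref{eq:induction} with the velocity \eqref{eq:velocity}. For all $\zeta\in\cP$ and $h\in\cQ$,
\begin{align}
\frac{\dd}{\dd t}\langle p,\zeta\rangle-\langle p,v\cdot\nabla_S\zeta\rangle+\eps\fd_R(p,\zeta)&=0,\label{eq:p}\\
\frac{\dd}{\dd t}\langle q,h\rangle-\langle q,v\cdot\nabla_Sh\rangle+\eps\fd_1(q,h)&=\langle M_t\partial_rp,h\rangle.\label{eq:q}
\end{align}
\end{proposition}

\begin{proof}
Identity \eqref{eq:weak} holds for any $\psi\in L^2(D)$ whose curl is in $L^2(D)$ and vanishes for $|x|>1$. Indeed, the Leray projection of such a field belongs to $V$ and has the same curl, while $B$ is orthogonal to gradients. From \eqref{eq:velocity} and \eqref{eq:B},
\begin{equation}\label{eq:emf}
u\times B=-\frac pr\,v^\perp+\bigl(v^\perp\cdot\nabla_S\partial_r\chi-v\cdot\nabla_Sq\bigr)\omega.
\end{equation}
By density it suffices to consider the smooth test functions that define $\cP$ and $\cQ$.

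First take $\psi=\mathbf 1_{r<1}\zeta\omega$. Only its normal component can jump, so $\curl\psi=\mathbf 1_{r<1}r^{-1}\nabla_S\zeta\times\omega$. By \eqref{eq:B}, \eqref{eq:J} and \eqref{eq:emf}, the three integrals in \eqref{eq:weak} equal, in order,
\[
\langle p,\zeta\rangle,\quad\langle\nabla_Sj,\nabla_S\zeta\rangle,\quad\langle p,v\cdot\nabla_S\zeta\rangle.
\]
Together with \eqref{eq:jp} this gives \eqref{eq:p}.

Next put $f=\Lambda^{-1}h$ and take $\psi=\curl(f\omega)$ in $\Omega$, extended by zero in case (I). Then $\curl\psi=r^{-2}h\omega+r^{-1}\nabla_S\partial_rf$. The first two integrals in \eqref{eq:weak} are $\langle q,h\rangle$ and $\fd_1(q,h)$, and the third is
\[
\langle v^\perp\cdot\nabla_S\partial_r\chi-v\cdot\nabla_Sq,h\rangle-\langle pv^\perp,\nabla_S\partial_rf\rangle.
\]
We integrate the last term by parts in $r$. There is no boundary term, because $p(1)=0$ in case (C) and $f(1)=0$ in case (I). It becomes
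\[
\langle\partial_rp\,v^\perp,\nabla_Sf\rangle=-\langle\Lambda^{-1}\Div_S(\partial_rp\,v^\perp),h\rangle.
\]
Since $\Div_Sv=0$, we arrive at \eqref{eq:q}.
\end{proof}

\section{Decay of the energy and proof of Theorem \ref{thm:decay}}\label{s:decay}

We now apply the weight of Section~\ref{s:weight} to the system \eqref{eq:p}--\eqref{eq:q}. It acts on the angular variables only, so it commutes with the radial part of the diffusion. The radial dissipation of $p$ will pay for the source term in the equation for $q$.

\begin{proposition}\label{prop:lyapunov}
Let $\eta=4\mu/C_M^2$ and $E(t)=\tn{p(t)}_t^2+\eta\eps\tn{q(t)}_t^2$. If $B(s,\cdot)\in V$, then
\[
E(t)\leq\e^{-2\mu(t-s)}E(s)\quad\text{for all }t\geq s.
\]
\end{proposition}

\begin{proof}
The value $E(s)$ is finite by \eqref{eq:sandwich} and \eqref{eq:upper}, and its finiteness is all that we use. By periodicity and Proposition~\ref{prop:weight}(3), it is enough to treat $0\leq s\leq t\leq1$.

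\emph{Step 1: Lagrangian coordinates.} Put $\tilde p(\tau,r,y)=p(\tau,r,F_\tau(y))$, and define $\tilde q$ in the same way. Let $\tilde\zeta(r,y)$ be smooth in $r$, with the support required of a test function, and an even mean-free trigonometric polynomial in $y$. The function $\zeta$ defined by $\zeta(\tau,r,F_\tau(y))=\tilde\zeta(r,y)$ is Lipschitz in all variables and solves $\partial_\tau\zeta+v\cdot\nabla_S\zeta=0$. Using such functions in \eqref{eq:p}--\eqref{eq:q} cancels the transport terms, and we obtain
\begin{equation}\label{eq:lagr}
\frac{\dd}{\dd\tau}\langle\tilde p,\tilde\zeta\rangle+\eps\fd^\tau_R(\tilde p,\tilde\zeta)=0,\qquad
\frac{\dd}{\dd\tau}\langle\tilde q,\tilde h\rangle+\eps\fd^\tau_1(\tilde q,\tilde h)=\langle\widetilde M_\tau\partial_r\tilde p,\tilde h\rangle.
\end{equation}
Here $\widetilde M_\tau$ is $M_\tau$ in the new coordinates, and
\[
\fd^\tau_\rho(f,h)=\int_0^\rho\bigl[(\partial_rf,\partial_rh)+r^{-2}\cE_\tau(f,h)\bigr]\dd r.
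\]
By \eqref{eq:a} the energy space does not depend on $\tau$, and the test functions just used are dense in it.

\emph{Step 2: truncation.} System \eqref{eq:lagr} has the form $(\mathfrak BU)'+\mathfrak A_\tau U=0$, with $U=(\tilde p,\tilde q)$. The form $\mathfrak B(U,U)=\|\tilde p\|^2+\eta\eps\|\tilde q\|^2$ is symmetric, non-negative and constant in time. In case (I) it does not see the region $r>1$. The forms $\mathfrak A_\tau$ are bounded on the energy space, and $\mathfrak A_\tau+C\mathfrak B$ is coercive for large $C$, since $M_\tau$ is bounded on $L^2$. By the Lions theory for such equations \cite[Section III.3]{Showalter}, there is a unique solution that is square integrable in time with values in the energy space, and the chain rule holds for $\mathfrak B(U,U)$.

The same applies in the closed subspace of functions whose Fourier support in $y$ lies in $|k|\leq N$. Let $(p_N,q_N)$ be the solution in this subspace, with truncated data at time $s$. The unweighted energy estimate bounds it uniformly in $N$. By uniqueness, it converges weakly to $(\tilde p,\tilde q)$. Its pairing with a fixed test function is equicontinuous in time, so the weak convergence in $L^2((0,1)\times\T^2)$ also holds at every fixed time.

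\emph{Step 3: the weighted estimate.} The operator $W_\tau$ is smooth in $\tau$ and preserves the truncated space, so we may test with $W_\tau^2p_N$ and $W_\tau^2q_N$. Put $P=W_\tau p_N$ and $Q=W_\tau q_N$. By Proposition~\ref{prop:weight}(2) the angular part of the diffusion is non-negative, and we discard it. Proposition~\ref{prop:weight}(1) and \eqref{eq:M} yield
\begin{align}
\frac12\frac{\dd}{\dd\tau}\|P\|^2+2\mu\|P\|^2+\eps\|\partial_rP\|^2&\leq0,\notag\\
\frac12\frac{\dd}{\dd\tau}\|Q\|^2+2\mu\|Q\|^2&\leq C_M\|\partial_rP\|\|Q\|\leq\mu\|Q\|^2+\eta^{-1}\|\partial_rP\|^2.\label{eq:Q}
\end{align}
Hence $E_N=\|P\|^2+\eta\eps\|Q\|^2$ satisfies $E_N'\leq-2\mu E_N$. Truncation commutes with $W_s$, so $E_N(s)\leq E(s)$. Finally $E(t)\leq\liminf_NE_N(t)$, by weak lower semicontinuity applied to the Fourier coefficients.
\end{proof}

To return to the magnetic energy we combine this with the parabolic smoothing of \eqref{eq:induction}.

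\begin{proof}[Proof of Theorem \ref{thm:decay}]
Testing \eqref{eq:weak} with $B$ and integrating by parts gives
\begin{equation}\label{eq:energy}
\frac12\frac{\dd}{\dd t}\|B\|^2+\eps\|\curl B\|^2=\int_D(B\cdot\nabla u)\cdot B\dd x\lesssim\|B\|^2.
\end{equation}
In case (I) we have extended $u$ by \eqref{eq:velocity}, multiplied by a radial cut-off equal to one on $\Omega$. This extension is Lipschitz and divergence-free, and it does not affect \eqref{eq:weak}. On $V$ we have $\|B\|_{H^1}\lesssim\|B\|+\|\curl B\|$. Therefore, for each $t\geq1$ there is $s\in[t-1,t]$ such that
\begin{equation}\label{eq:smoothing}
B(s,\cdot)\in V,\quad\|B(s,\cdot)\|_{H^1}\lesssim\eps^{-1/2}\|B(t-1,\cdot)\|,\quad\|B(t,\cdot)\|\lesssim\|B(s,\cdot)\|.
\end{equation}

Normalise $\|B_0\|=1$. We apply Proposition~\ref{prop:lyapunov} from the time $s\in[0,1]$ given by \eqref{eq:smoothing}. With \eqref{eq:sandwich} and \eqref{eq:upper} it gives
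\begin{equation}\label{eq:weakdecay}
\|p(t)\|_{L^2H^{-1}}\lesssim\eps^{-1/2}\e^{-\mu t},\quad\|q(t)\|_{L^2H^{-1}}\lesssim\eps^{-1}\e^{-\mu t}\quad\text{for all }t\geq1.
\end{equation}
Fix $T\geq2$ and let $m=\sup_{t\leq T}\e^{\mu t}\|B(t,\cdot)\|$, so that $1\leq m<\infty$. For $t\in[2,T]$ choose $s\in[t-1,t]$ as in \eqref{eq:smoothing}. Then $\|\curl B(s,\cdot)\|\lesssim\eps^{-1/2}\e^{-\mu t}m$. Using \eqref{eq:interp} and \eqref{eq:weakdecay} at time $s$,
\[
\e^{2\mu t}\|B(t,\cdot)\|^2\lesssim\eps^{-1}m+\eps^{-4/3}m^{4/3}\lesssim\eps^{-4/3}m^{4/3}.
\]
For $t\leq2$ the left-hand side is bounded by a constant, by \eqref{eq:energy}. Thus $m^2\lesssim\eps^{-4/3}m^{4/3}$, that is, $m\lesssim\eps^{-2}$. The bound does not depend on $T$, and the theorem follows.
\end{proof}

\section{Uniform mixing and proof of Theorem \ref{thm:mixing}}\label{s:mixing}

Throughout this section we assume (C). Proposition~\ref{prop:lyapunov} loses a power of $\eps$ on $q$, because it controls $\partial_rp$ only through the dissipation. We remove this loss by propagating $\partial_rp$ itself. Set
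\[
g=\frac pr=x\cdot B,\qquad z=\partial_rp=g+x\cdot\nabla g.
\]
The pointwise bounds $|\nabla g|\lesssim|B|+r|\nabla B|$ and $|\nabla z|\lesssim|B|+r|\nabla B|+r^2|\nabla^2B|$, together with Hardy's inequality, give
\begin{equation}\label{eq:gz}
\fd_1(g,g)+\fd_1(z,z)=\int_\Omega\frac{|\nabla g|^2+|\nabla z|^2}{|x|^2}\dd x\lesssim\|B\|_{H^2}^2.
\end{equation}
So $g\in\cP$ and $z\in\cQ$ whenever $B\in V\cap H^2$.

\begin{proposition}\label{prop:uniform}
Let $0<\eps\leq1$ and $B_0\in V\cap H^2(\Omega)$. Then
\[
\tn{g(t)}_t+\tn{z(t)}_t+\tn{q(t)}_t\lesssim\e^{-\mu t}\|B_0\|_{H^2}\quad\text{for all }t\geq0.
\]
\end{proposition}

\begin{proof}
The self-adjoint operator $\curl\curl$ on $H$, with form domain $V$, has its domain contained in $H^2(\Omega)$, see \cite{ST}. The field $u\times B$ is normal to $\partial\Omega$, so $\curl(u\times B)$ belongs to $L^2_{\rm loc}([0,\infty);H)$. By maximal regularity,
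\[
B\in C([0,\infty);V)\cap L^2_{\rm loc}([0,\infty);H^2),\quad\partial_tB\in L^2_{\rm loc}([0,\infty);H).
\]
Hence \eqref{eq:p} holds in the strong form
\begin{equation}\label{eq:strong}
\partial_tp+v\cdot\nabla_Sp=\eps\bigl(\partial_r^2p+r^{-2}\Delta_Sp\bigr).
\end{equation}
We multiply \eqref{eq:strong} by $\zeta/r$ and by $-\partial_rh$, where $\zeta\in\cP$ and $h\in\cQ$ are smooth and vanish near $r=0$. Integrating by parts, and using $p(1)=0$, we obtain
\begin{align}
\frac{\dd}{\dd t}\langle g,\zeta\rangle-\langle g,v\cdot\nabla_S\zeta\rangle+\eps\fd_1(g,\zeta)&=2\eps\langle\partial_rg,r^{-1}\zeta\rangle,\label{eq:g}\\
\frac{\dd}{\dd t}\langle z,h\rangle-\langle z,v\cdot\nabla_Sh\rangle+\eps\fd_1(z,h)&=2\eps\langle r^{-1}\nabla_Sg,r^{-1}\nabla_Sh\rangle.\label{eq:z}
\end{align}
These identities extend by density to $\cP$ and $\cQ$. Together with \eqref{eq:q}, whose source is $M_tz$, they form a closed system for $(g,z,q)\in\cP\times\cQ\times\cQ$.

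We pass to Lagrangian coordinates and truncate, as in Steps 1 and 2 of the proof of Proposition~\ref{prop:lyapunov}. Put $\mathcal D(f)=\int_0^1r^{-2}\cE_\tau(f)\dd r$. If $f$ has finite energy and vanishes at $r=1$, an integration by parts and \eqref{eq:poincare} give
\begin{equation}\label{eq:hardy}
2\langle\partial_rf,r^{-1}f\rangle=\|r^{-1}f\|^2\leq\tfrac12\mathcal D(f).
\end{equation}
The quadratic form $\frac92X^2-2XY+Y^2$ is positive definite. By \eqref{eq:hardy}, the system is therefore coercive up to lower order terms once \eqref{eq:g} is multiplied by $9$. So the truncated solutions converge as before.

Let $G,Z,Q$ be the truncated solutions after applying $W_\tau$. Testing as in Step 3, and using Proposition~\ref{prop:weight} and \eqref{eq:hardy}, we find
\begin{align*}
\frac12\frac{\dd}{\dd\tau}\|G\|^2+2\mu\|G\|^2+\frac\eps4\mathcal D(G)&\leq0,\\
\frac12\frac{\dd}{\dd\tau}\|Z\|^2+2\mu\|Z\|^2+\frac{3\eps}4\mathcal D(Z)&\leq\frac{5\eps}2\mathcal D(G)^{1/2}\mathcal D(Z)^{1/2}\leq\frac{3\eps}4\mathcal D(Z)+\frac{25\eps}{12}\mathcal D(G).
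\end{align*}
Estimate \eqref{eq:Q} holds with $Z$ in place of $\partial_rP$. Since $9/4>25/12$, the functional
\[
E_N=9\|G\|^2+\|Z\|^2+\mu\eta\|Q\|^2
\]
satisfies $E_N'\leq-2\mu E_N$. We let $N\to\infty$ and iterate over the periods. The initial value is bounded by a multiple of $\|B_0\|_{H^2}^2$, by \eqref{eq:sandwich}, \eqref{eq:upper} and \eqref{eq:gz}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mixing}]
Let $\eps>0$. By \eqref{eq:B},
\[
\int_\Omega B\cdot\psi\dd x=\langle g,r\psi\cdot\omega\rangle+\langle\nabla_S\Lambda^{-1}z,r\psi\rangle-\langle q,r\Div_S(\omega\times\psi)\rangle.
\]
The functions $r\psi$, $r\nabla_S\psi$ and $r\nabla_S^2\psi$ are bounded in $L^2((0,1)\times\Sph^2)$ by a multiple of $\|\psi\|_{H^2(\Omega)}$. Hence
\[
\left|\int_\Omega B\cdot\psi\dd x\right|\lesssim\bigl(\|g\|_{L^2H^{-1}}+\|z\|_{L^2H^{-1}}+\|q\|_{L^2H^{-1}}\bigr)\|\psi\|_{H^2},
\]
and the claim follows from \eqref{eq:sandwich} and Proposition~\ref{prop:uniform}.

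Now let $\eps\to0$. By \eqref{eq:energy}, on bounded time intervals the solutions are bounded in $L^\infty_tL^2_x$, and $\eps\curl B\to0$ in $L^2_{t,x}$. By \eqref{eq:weak}, a subsequence converges weakly at every time. The limit, extended by zero, is a divergence-free distributional solution to $\partial_tB+u\cdot\nabla B=B\cdot\nabla u$ in $\R^3$. Since $u$ is Lipschitz, it is the push-forward of $B_0$. The estimate passes to the limit.
\end{proof}

\subsection{Growth in the ideal equation}\label{s:ideal}

The decay in Theorem~\ref{thm:mixing} is caused by cancellations, and it coexists with exponential stretching. To see this, let $\omega=\Pi(y)$ with $y\notin\Sigma$, and let $E^u(\omega)$ and $E^s(\omega)$ be the lines spanned by $D\Pi(y)e_u$ and $D\Pi(y)e_s$. They do not depend on the choice between $y$ and $-y$. Let $P^u$ be the projection onto $E^u$ along $E^s\oplus\R\omega$. It is uniformly bounded.

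\begin{proposition}
For $\eps=0$ and $B_0\in H$ we have $\|B(t,\cdot)\|\gtrsim\lambda^t\|P^uB_0\|$. The closed subspace $\{B_0\in H:P^uB_0=0\}$ is proper.
\end{proposition}

\begin{proof}
The flow of $u$ is $\Phi_t(r\omega)=r\phi_t(\omega)$. By Proposition~\ref{prop:flow}(2), for integer $n$ its derivative sends $\omega$ to $\phi_n(\omega)$, and $D\Pi(y)\xi$ to $D\Pi(A^ny)A^n\xi$. The singular values of $D\Pi$ are bounded above and below, so $|D\Phi_nB_0|\gtrsim\lambda^n|P^uB_0|$ almost everywhere. Integrating gives the estimate at integer times. It extends to all times because the maps $\Phi_\tau$, $\tau\in[0,1]$, are uniformly bi-Lipschitz. The rotation fields about the three coordinate axes belong to $H$ and span every tangent plane of every sphere, so $P^u$ cannot annihilate all of them.
\end{proof}

\appendix

\section{A lower bound for the dissipation time}\label{s:lower}

Here we show that the time $|\log\eps|$ in Theorem~\ref{thm:decay} cannot be shortened. The argument is the classical approximate conservation of helicity, as in Berger \cite{Berger}.

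\begin{lemma}
Assume {\rm(C)}. There are $c>0$ and $B_0\in H$, with $\|B_0\|=1$, for which the following holds. If $u$ is any divergence-free velocity, tangent to $\partial\Omega$, with $\|\nabla u\|_{L^\infty_{t,x}}\leq L$, then
\[
\|B(t,\cdot)\|>\frac12\quad\text{whenever }0\leq t<\frac1{4L}\log\frac{cL}{\eps}.
\]
\end{lemma}

\begin{proof}
For $B\in H$, let $\cK B$ be the unique field in $V$ whose curl is $B$. In the ball, $\cK$ is a bounded, non-zero, self-adjoint operator on $H$, see \cite{YG}. Let $\kappa$ be its norm, so that the helicity $\mathcal H(B)=\int_\Omega\cK B\cdot B\dd x$ satisfies $|\mathcal H(B)|\leq\kappa\|B\|^2$. Choose $B_0$ of norm one with $|\mathcal H(B_0)|\geq3\kappa/4$.

Testing \eqref{eq:weak} with $\cK B$ gives
\[
\frac{\dd}{\dd t}\mathcal H(B)=-2\eps\int_\Omega B\cdot\curl B\dd x.
\]
By the identity in \eqref{eq:energy} and Gr\"onwall's inequality,
\[
\int_0^t\|B\|^2\dd s\leq\frac{\e^{2Lt}}{2L},\qquad\eps\int_0^t\|\curl B\|^2\dd s\leq\frac{\e^{2Lt}}2.
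\]
The Cauchy--Schwarz inequality then yields
\[
\kappa\|B(t,\cdot)\|^2\geq|\mathcal H(B(t,\cdot))|\geq\frac{3\kappa}4-\sqrt{\frac\eps L}\,\e^{2Lt}.
\]
The right-hand side exceeds $\kappa/4$ in the stated range of times if $c=\kappa^2/4$.
\end{proof}

\end{document}
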